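\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,times}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PTF}{\mathrm{PTF}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\VC}{V_{\mathrm{C}}}
\newcommand{\CG}{C_{\mathrm{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\i}{\mathrm{i}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Elementary Bounds on the Minimal Energy of $N$-Polaron Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griesemer and M{\o}ller showed that the minimal energy of $N$ fermionic
Fr\"ohlich polarons is of order $-N^{7/3}$ if the Coulomb coupling $U$ is
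smaller than $\sqrt2\alpha$, and at least $-CN^2$ if it is larger. We give
short proofs of their upper and lower bounds. In position space the
electron-phonon coupling is a multiple of the weight $|x-y|^{-2}$ in Hardy's
inequality. Both lower bounds follow from this observation and one pointwise
estimate, with no commutators and no splitting of the phonon field. The upper
bound is obtained by averaging over a one-parameter family of explicit Slater
determinants, and its relative error improves from $N^{-1/17}$ to $N^{-1/9}$.
\end{abstract}

\section{Introduction}

Electrons in a polar crystal repel each other through the Coulomb force and
attract each other through the polarization of the lattice. In Fr\"ohlich's
model \cite{Fr} the strengths of these effects are $U\geq0$ and $\alpha\geq0$.
The main result of Griesemer and M{\o}ller \cite{GM} is that the attraction
wins, for a large number $N$ of electrons, when $\sqrt2\alpha>U$: the minimal
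energy then behaves like $-N^{7/3}$. Its quantitative form consists of
Theorems~1.1--1.3 of \cite{GM}. This paper gives simpler proofs of all three.

We first fix the notation, in the units of \cite{GM}. Let $\cF$ be the bosonic
Fock space over $L^2(\RR^3)$ and let $H_\ph=\int a^*(k)a(k)\,dk$. On
$\wedge^NL^2(\RR^3)\otimes\cF$ consider
\[
 H_{N,\Lambda}=T+H_\ph+\sqrt\alpha\sum_{j=1}^N\Phi_\Lambda(x_j)+U\VC ,
\]
where $T=-\frac12\sum_j\Delta_{x_j}$, $\VC=\sum_{i<j}|x_i-x_j|^{-1}$, and
\[
 \Phi_\Lambda(x)=\int_{|k|\leq\Lambda}\frac{1}{c_0|k|}
 \big[e^{\i k\cdot x}a(k)+e^{-\i k\cdot x}a^*(k)\big]\,dk,
 \qquad c_0=2^{3/4}\pi .
\]
This operator is self-adjoint and has the same form domain as $T+H_\ph$.
Expectation values and operator inequalities refer to that domain. The
Fr\"ohlich Hamiltonian is defined as the norm-resolvent limit of
$H_{N,\Lambda}$ as $\Lambda\to\infty$, see \cite{Ne,GM}, so its minimal energy is
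\begin{equation}\label{EN}
 E_N=\lim_{\Lambda\to\infty}\inf\sigma(H_{N,\Lambda}).
\end{equation}
All our estimates are made at finite $\Lambda$.

Let $\cP$ be the set of probability densities in $L^{5/3}(\RR^3)$. The polaron
Thomas-Fermi functional is $\cE_\PTF=K-D$, where
\[
 K(\rho)=\tfrac{3}{10}(6\pi^2)^{\frac23}\int_{\RR^3}\rho(x)^{\frac53}\,dx,
 \qquad
 D(\rho)=\tfrac12\int_{\RR^6}\frac{\rho(x)\rho(y)}{|x-y|}\,dxdy,
\]
and $E_\PTF$ denotes its infimum over $\cP$. We begin with the upper bound.

\begin{theorem}\label{main1}
The number $E_\PTF$ is finite and negative. With a universal constant $C$,
\[
 E_N\leq(\sqrt2\alpha-U)^2N^{\frac73}\big[E_\PTF+CN^{-\frac19}\big]
\]
whenever $N\geq1$ and $\sqrt2\alpha\geq U\geq0$.
\end{theorem}

This is \cite[Theorem~1.1]{GM} with $1/9$ in place of $1/17$. Like Griesemer and
M{\o}ller we start from Pekar's product states \cite{Pe}. Their proof continues
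with Lieb's variational principle \cite{Li}, a density matrix built from phase
space coherent states, and a Fourier estimate of the smearing error by Riesz
potentials. We need none of these. Instead we fill cubes with Dirichlet
eigenfunctions. This is a classical device in Thomas-Fermi theory \cite{LS}.
The construction closest to ours is that of Gottschling and Nam \cite{GN}, who
use convergence of the resulting densities and give no rate. Two observations
make the argument short and quantitative. The error from rounding the
occupation numbers disappears on average if they are chosen by Madow's
systematic sampling \cite{Ma}, and the attraction can be estimated from the
masses of the cubes alone.

The matching lower bound is stated, as in \cite{GM}, in terms of any constant
$\CG$ for which L\'evy-Leblond's inequality \cite{LL}
\begin{equation}\label{grav}
 T-\VC\geq-\CG N^{\frac73}\qquad\text{on }\wedge^NL^2(\RR^3)
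\end{equation}
holds. His short proof that such a constant exists is recalled in
Lemma~\ref{lm:grav}.

\begin{theorem}\label{main2}
If $N\geq1$ and $\sqrt2\alpha\geq U\geq0$, then
\begin{equation}\label{lower}
 E_N\geq-\CG(\sqrt2\alpha-U)^2N^{\frac73}
 -C\alpha^2N^{\frac73-\frac19}-\tfrac12N^{-\frac19},
\end{equation}
where $C=15\CG+32/\pi^2$.
\end{theorem}

Theorem~1.2 of \cite{GM} is stated without the last term. That term can be
dropped whenever $\alpha^2N^{7/3}\geq1$ if $C$ is increased by $1/2$, and for
all $N$ and all $\alpha\geq\alpha_0>0$ if $C$ is increased by
$1/(2\alpha_0^2)$. Some such proviso is necessary: without the last term, and
with $C$ independent of $\alpha$, the case $N=1$, $\alpha\to0$ would contradict
the bound $E_1\leq-\alpha$ of Lee, Low and Pines \cite{LLP}. The proof in
\cite{GM} does produce an additive term, namely the constant
$-3/(2\delta)=-3N^{1/9}$ of Lemma~3.1 there, which is left out of the final
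estimate. Thus \eqref{lower} is slightly stronger than what that proof yields.

The same argument covers the physical regime $\sqrt2\alpha<U$.

\begin{theorem}\label{main3}
If $N\geq1$ and $0<\sqrt2\alpha<U$, then
\[
 E_N\geq-\frac{16}{\pi^2}\,\alpha^2N^2\frac{U}{U-\sqrt2\alpha}-\frac12 .
\]
\end{theorem}

Since $\pi^2>3\pi$, this implies \cite[Theorem~1.3]{GM}. For large $N$ it is
superseded by the bound linear in $N$ of Frank, Lieb, Seiringer and Thomas
\cite{FLST}.

The obstacle to any lower bound is that completing the square in the field
operators gives an infinite self-energy. In \cite{GM}, following Lieb and Thomas
\cite{LT}, the interaction is therefore split at an auxiliary momentum scale.
The high momenta are treated by the commutator method of Lieb and Yamazaki
\cite{LY}, the low momenta by completing the square and Newton's theorem. The
argument in \cite[Section~3]{FLST} uses a more convenient splitting, by Yukawa
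potentials, and could be adapted to Theorem~\ref{main2}, but it has the same two
parts. Our proof has one. By Hardy's inequality the kinetic energy of the
electrons gives a phonon at $y$ an extra energy proportional to
$\sum_j|x_j-y|^{-2}$. If this energy is included before the square is completed,
then the self-energy is finite.

The position space form $|x-y|^{-2}$ of the coupling is well known. So is the
idea of applying the Cauchy-Schwarz inequality in each phonon sector with the
kinetic energy as a weight, see Frank and Schlein \cite[Section~3]{FS} and
especially Lampart and Schmidt \cite[Lemma~2.1]{LaS}. Those estimates are made
in momentum space for one electron at a time, and do not identify the attraction
between electrons. Replacing the kinetic energy by the Hardy weight turns the
estimate into an inequality between numbers. It then applies to all electrons
at once and exhibits the attraction $\sqrt2\alpha\VC$ directly.

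As in \cite{GM}, the electrons are spinless. The subadditivity of $E_N$ and the
bound $E_N\leq-\alpha N$, also obtained there, are independent of the theorems
above and are not discussed here. Three standard integral formulas are collected
in Lemma~\ref{lm:fourier}.

\section{Upper bound on $E_N$}

This section contains the proof of Theorem~\ref{main1}. We write
$\beta=\sqrt2\alpha-U\geq0$ and
$\hat\sigma(k)=\int e^{-\i k\cdot x}\sigma(x)\,dx$. The first lemma is Pekar's
bound for a Slater determinant.

\begin{lemma}\label{lm:pekar}
Let $u_1,\dots,u_N\in H^1(\RR^3)$ be orthonormal in $L^2(\RR^3)$ and let
$\sigma=N^{-1}\sum_j|u_j|^2$. Then
\[
 E_N\leq\beta^2N^{\frac73}
 \Big[\tfrac12N^{-\frac53}\sum_{j=1}^N\|\nabla u_j\|^2-D(\sigma)\Big].
\]
\end{lemma}

\begin{proof}
Let $f$ be the normalized Slater determinant of the $u_j$. Its exchange energy
is non-positive, so $\la f,\VC f\ra\leq N^2D(\sigma)$. Let $\eta\in\cF$ be the
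normalized coherent state with $a(k)\eta=-z(k)\eta$, where
$z(k)=\sqrt\alpha N\hat\sigma(k)/(c_0|k|)$ for $|k|\leq\Lambda$ and $z(k)=0$
otherwise. In the state $f\otimes\eta$ the phonon energy is $\|z\|^2$ and the
electron-phonon energy is $-2\|z\|^2$. By \eqref{a1},
$\|z\|^2\to\sqrt2\alpha N^2D(\sigma)$ as $\Lambda\to\infty$. Hence
\[
 E_N\leq\tfrac12\sum_{j=1}^N\|\nabla u_j\|^2-\beta N^2D(\sigma).
\]
Replacing $u_j(x)$ by $s^{3/2}u_j(sx)$ multiplies these two terms by $s^2$ and
$s$, respectively. Now let $s\downarrow\beta N^{1/3}$.
\end{proof}

The second lemma controls the effect of replacing $|x-y|$ by $|x-y|+\eps$ in the
definition of $D$. We denote the resulting functional by $D_\eps$.

\begin{lemma}\label{lm:soft}
For $\rho\in\cP$ and $\eps>0$ we have
$D(\rho)\leq D_\eps(\rho)+\sqrt{\pi\eps}\,K(\rho)^{3/4}$.
\end{lemma}

\begin{proof}
The function $w(x)=|x|^{-1}-(|x|+\eps)^{-1}$ has $\|w\|_2^2=4\pi\eps$, and
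Young's inequality gives
$D(\rho)-D_\eps(\rho)\leq\frac12\|w\|_2\|\rho\|_{4/3}^2$. By the Cauchy-Schwarz
inequality, $\int\rho^{4/3}\leq(\int\rho^{5/3})^{1/2}\leq K(\rho)^{1/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Lemma~\ref{lm:soft} with $\eps=1$ shows that
$\cE_\PTF\geq K-\sqrt\pi K^{3/4}-\frac12$ on $\cP$. Hence $E_\PTF$ is finite and
$K$ is bounded along a minimizing sequence. The energy of $s^3\rho(sx)$ is
$s^2K(\rho)-sD(\rho)$, which is negative for small $s$. So $E_\PTF<0$.

Tile $\RR^3$ by cubes $Q_1,Q_2,\dots$ of side $\ell$. Let
$e_{i,1},e_{i,2},\dots$ be orthonormal Dirichlet eigenfunctions of $-\Delta$ in
$Q_i$, extended by zero and ordered by the size of their eigenvalues
$(\pi|\nu|/\ell)^2$, $\nu\in\{1,2,\dots\}^3$. For $\tau>0$, the positive octant
of the ball of radius $R=(6\tau/\pi)^{1/3}$ has volume $\tau$ and is covered by
the unit cubes $\nu-[0,1]^3$ with $|\nu|\leq R+\sqrt3$. There are thus at least
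$\lceil\tau\rceil$ such $\nu$, that is,
\begin{equation}\label{weyl}
 \ell\,\|\nabla e_{i,\lceil\tau\rceil}\|\leq(6\pi^2\tau)^{\frac13}+\sqrt3\,\pi .
\end{equation}

Given $\rho\in\cP$, set $m_i=N\int_{Q_i}\rho$. Every $t\in(0,N)$ has a unique
representation $t=m_1+\dots+m_{i-1}+\tau$ with $0<\tau\leq m_i$, and we define
$u_t=e_{i,\lceil\tau\rceil}$. If $|t-t'|\geq1$, then $u_t$ and $u_{t'}$ either
live in different cubes or are different eigenfunctions in the same cube. So
Lemma~\ref{lm:pekar} applies to $u_\theta,u_{\theta+1},\dots,u_{\theta+N-1}$ for
each $\theta\in(0,1)$. We integrate over $\theta$ and use that $D$ is convex, by
\eqref{a1}. This gives
\begin{equation}\label{average}
 E_N\leq\beta^2N^{\frac73}
 \Big[\tfrac12N^{-\frac53}\int_0^N\|\nabla u_t\|^2\,dt-D(\bar\sigma)\Big],
 \qquad \bar\sigma=\frac1N\int_0^N|u_t|^2\,dt .
\end{equation}

For the kinetic term we use \eqref{weyl}, the triangle inequality in
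$L^2(0,N)$, and H\"older's inequality in the form
$m_i^{5/3}\leq N^{5/3}\ell^2\int_{Q_i}\rho^{5/3}$:
\begin{align*}
 \Big(\int_0^N\|\nabla u_t\|^2\,dt\Big)^{\frac12}
 &\leq\Big(\tfrac35(6\pi^2)^{\frac23}\ell^{-2}\sum_im_i^{\frac53}\Big)^{\frac12}
   +\frac{\pi\sqrt{3N}}{\ell}\\
 &\leq\big(2N^{\frac53}\big)^{\frac12}
   \Big(K(\rho)^{\frac12}+4N^{-\frac13}\ell^{-1}\Big).
\end{align*}
For the Coulomb term, note that $\bar\sigma$ and $\rho$ both have mass $m_i/N$
in $Q_i$. The maximal distance $d_{ij}$ between a point of $Q_i$ and a point of
$Q_j$ satisfies $|x-y|\leq d_{ij}\leq|x-y|+4\ell$ for all $x\in Q_i$,
$y\in Q_j$. Therefore, by Lemma~\ref{lm:soft},
\[
 D(\bar\sigma)\geq\frac1{2N^2}\sum_{i,j}\frac{m_im_j}{d_{ij}}
 \geq D_{4\ell}(\rho)\geq D(\rho)-2\sqrt{\pi\ell}\,K(\rho)^{\frac34}.
\]
With $\ell=N^{-2/9}$, the bracket in \eqref{average} is thus at most
\[
 \cE_\PTF(\rho)
 +\big(8K(\rho)^{\frac12}+16+2\sqrt\pi\,K(\rho)^{\frac34}\big)N^{-\frac19}.
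\]
The theorem follows by letting $\rho$ run through a minimizing sequence.
\end{proof}

\section{Lower bounds on $E_N$}

Theorems~\ref{main2} and \ref{main3} correspond to two choices of the parameters
in the following inequality.

\begin{proposition}\label{prop:hardy}
For all $\alpha,U\geq0$, $\Lambda>0$, $\kappa>0$ and $0<\delta<1$,
\[
 H_{N,\Lambda}\geq(1-\kappa)T
 +\Big(U-\frac{\sqrt2\alpha}{1-\delta}\Big)\VC
 -\frac{4\alpha^2N^2}{\pi^2\kappa\delta(1-\delta)}-\delta .
\]
\end{proposition}

\begin{proof}
Let $\psi$ be in the form domain and let $\psi_n$ be its $n$-phonon component.
For $n\geq1$ we write $\psi_n=\psi_n(X,k,\xi)$, where $X=(x_1,\dots,x_N)$, $k$
is the first phonon momentum and $\xi$ stands for the other $n-1$. We transform
the first phonon to position space:
\[
 \varphi_n(X,y,\xi)=(2\pi)^{-\frac32}\int_{|k|\leq\Lambda}
 e^{\i k\cdot y}\psi_n(X,k,\xi)\,dk .
\]
Since $(a(k)\psi)_{n-1}=\sqrt n\,\psi_n(\cdot,k,\cdot)$, formula \eqref{a2}
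shows that the expectation of $\sqrt\alpha\sum_j\Phi_\Lambda(x_j)$ in $\psi$ is
$\sum_{n\geq1}J_n$, where
\[
 J_n=2g\sqrt n\;\mathrm{Re}\int W(X,y)\,\overline{\psi_{n-1}(X,\xi)}\,
 \varphi_n(X,y,\xi)\,dX\,dy\,d\xi ,
\]
\[
 W(X,y)=\sum_{j=1}^N\frac1{|x_j-y|^2},\qquad
 g^2=\frac{2\alpha}{\pi c_0^2}=\frac{\alpha}{\sqrt2\,\pi^3}.
\]
The map $\psi_n\mapsto\varphi_n$ is a contraction in $L^2$ and commutes with
$\nabla_X$. Hence Hardy's inequality $|x_j-y|^{-2}\leq-4\Delta_{x_j}$, applied
at fixed $y$, gives
\begin{equation}\label{hardy}
 \int\omega_n|\varphi_n|^2\,dX\,dy\,d\xi
 \leq\big\la\psi_n,\big((1-\delta)n+\kappa T\big)\psi_n\big\ra,
 \qquad \omega_n:=(1-\delta)n+\frac\kappa8W .
\end{equation}
We therefore estimate the integrand of $J_n$ by
\begin{equation}\label{amgm}
 2g\sqrt n\,W|\psi_{n-1}||\varphi_n|
 \leq\omega_n|\varphi_n|^2+\frac{g^2nW^2}{\omega_n}\,|\psi_{n-1}|^2 .
\end{equation}

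It remains to integrate the last term over $y$, on which $\psi_{n-1}$ does not
depend. Write $\omega_n=(1-\delta)n(1+r^2W)$ with $r^2=\kappa/(8(1-\delta)n)$,
and expand $W^2$. In the mixed terms we bound $1+r^2W$ below by $1$, and in the
$j$-th diagonal term by $1+r^2|x_j-y|^{-2}$. By \eqref{a3},
\begin{align*}
 \int_{\RR^3}\frac{W^2\,dy}{1+r^2W}
 &\leq\sum_{i\neq j}\int_{\RR^3}\frac{dy}{|x_i-y|^2|x_j-y|^2}
   +N\int_{\RR^3}\frac{dy}{|y|^2(|y|^2+r^2)}\\
 &=2\pi^3\VC+\frac{2\pi^2N}{r}.
\end{align*}
Multiplying by $g^2/(1-\delta)$ we find
\begin{equation}\label{self}
\begin{split}
 \int_{\RR^3}\frac{g^2nW^2}{\omega_n}\,dy
 &\leq\frac{\sqrt2\alpha}{1-\delta}\VC
   +\frac{4\alpha N}{\pi}\sqrt{\frac{n}{\kappa(1-\delta)}}\\
 &\leq\frac{\sqrt2\alpha}{1-\delta}\VC+\delta n
   +\frac{4\alpha^2N^2}{\pi^2\kappa\delta(1-\delta)} .
\end{split}
\end{equation}
Now insert \eqref{hardy} and \eqref{self} in the integral of \eqref{amgm} and
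sum over $n$. As $n\psi_n=H_\ph\psi_n$ and $n\psi_{n-1}=(H_\ph+1)\psi_{n-1}$,
the result is
\[
 \sum_{n\geq1}|J_n|\leq\Big\la\psi,\Big(\kappa T+H_\ph
 +\frac{\sqrt2\alpha}{1-\delta}\VC
 +\frac{4\alpha^2N^2}{\pi^2\kappa\delta(1-\delta)}+\delta\Big)\psi\Big\ra,
\]
which proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
By scaling, \eqref{grav} implies $aT-b\VC\geq-\CG N^{7/3}b^2/a$ for $a>0$ and
$b\geq0$. Take $\kappa=\delta\leq\frac12$ in Proposition~\ref{prop:hardy}. Then
$a=1-\delta$ and $b=(\beta+\delta U)/(1-\delta)$, where
$\beta=\sqrt2\alpha-U\geq0$, and \eqref{EN} gives
\[
 E_N\geq-\CG N^{\frac73}\frac{(\beta+\delta U)^2}{(1-\delta)^3}
 -\frac{8\alpha^2N^2}{\pi^2\delta^2}-\delta .
\]
Since $(\beta+U)^2=2\alpha^2$, the numerator $(\beta+\delta U)^2$ is bounded
both by $\beta^2+2\alpha^2\delta$ and by $2\alpha^2$. Moreover
$(1-\delta)^{-3}\leq1+14\delta$ on $[0,\frac12]$, by convexity. The first
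fraction is therefore at most $\beta^2+30\alpha^2\delta$. The choice
$\delta=\frac12N^{-1/9}$ yields \eqref{lower}, because
$2+\frac29=\frac73-\frac19$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main3}}]
Take $\kappa=1$ and $\delta=(U-\sqrt2\alpha)/(2U)\in(0,\frac12)$. Then
$(1-\delta)U\geq\sqrt2\alpha$, so the coefficient of $\VC$ in
Proposition~\ref{prop:hardy} is non-negative. It follows that
$E_N\geq-8\alpha^2N^2/(\pi^2\delta)-\frac12$, as claimed.
\end{proof}

\appendix
\section{Auxiliary Results}

Both lemmas in this appendix are classical.

\begin{lemma}\label{lm:fourier}
Let $0\leq\sigma\in L^1(\RR^3)\cap L^{6/5}(\RR^3)$, let $h\in L^2(\RR^3)$, and
set $\varphi(y)=(2\pi)^{-3/2}\int_{|k|\leq\Lambda}e^{\i k\cdot y}h(k)\,dk$. Then
\begin{align}
 D(\sigma)&=\frac1{4\pi^2}\int_{\RR^3}\frac{|\hat\sigma(k)|^2}{|k|^2}\,dk,
 \label{a1}\\
 \int_{|k|\leq\Lambda}\frac{e^{\i k\cdot x}}{|k|}h(k)\,dk
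 &=\sqrt{\frac2\pi}\int_{\RR^3}\frac{\varphi(y)}{|x-y|^2}\,dy,\label{a2}\\
 \int_{\RR^3}\frac{dy}{|y|^2|x-y|^2}&=\frac{\pi^3}{|x|}\qquad(x\neq0).\label{a3}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transforms of $|x|^{-1}$ and $|x|^{-2}$ are $4\pi|k|^{-2}$ and
$2\pi^2|k|^{-1}$. This gives \eqref{a1}, and also \eqref{a2} for
$h\in C_c^\infty(\{|k|<\Lambda\})$, see
\cite[Theorem~5.9 and Corollary~5.10]{LiLo}. Both sides of \eqref{a2} are
continuous in $h\in L^2$, because $|y|^{-2}\in L^1+L^2$ and
$\|\varphi\|_\infty+\|\varphi\|_2\leq C_\Lambda\|h\|_2$. So \eqref{a2} holds in
general. In polar coordinates, the integral in \eqref{a3} equals
\[
 \frac{2\pi}{|x|}\int_0^\infty\log\frac{s+1}{|s-1|}\,\frac{ds}{s}
 =\frac{8\pi}{|x|}\sum_{m\geq0}\frac1{(2m+1)^2}=\frac{\pi^3}{|x|}.\qedhere
\]
\end{proof}

\begin{lemma}[L\'evy-Leblond \cite{LL}]\label{lm:grav}
Inequality \eqref{grav} holds with $\CG=3/8$.
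\end{lemma}

\begin{proof}
The case $N=1$ is trivial. For $N\geq2$,
\[
 T-\VC=\sum_{i=1}^N\sum_{j\neq i}
 \Big(-\frac{\Delta_{x_j}}{2(N-1)}-\frac1{2|x_j-x_i|}\Big).
\]
For fixed $x_i$ the inner sum describes $N-1$ independent fermions in a
hydrogenic atom, with levels $-(N-1)/(8n^2)$ of multiplicity $n^2$. The first
$L=\lceil(3N)^{1/3}\rceil\leq3N^{1/3}$ levels contain at least $N$ states. By
the Pauli principle, the inner sum is therefore bounded below by $-L(N-1)/8$.
\end{proof}

\end{document}
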